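\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\parskip\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ta}{t_{\mathrm{anon}}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Anonymity times for onion routing on arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

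\begin{document}
\maketitle

\begin{abstract}
In onion routing, $m$ messages follow independent Markov chains on a network and are shuffled whenever they meet at an honest node. An adversary watches every link and the inside of every other node. Earlier bounds on the number of rounds needed to hide the resulting permutation concern fully connected or specially designed networks. For every reversible chain and every set of honest nodes, we show that this number has order $\tm(\eps/m)+\tau\log(m/\eps)$, where $\tau$ is the time until a given message is first shuffled. The constants are universal, and there is an additive error $O(\log(m/\eps))$ which disappears for lazy chains. On a bounded degree expander with $n$ nodes, $n$ messages and any constant fraction of honest nodes, the answer is $\Theta(\log n)$.

\medskip\noindent
\emph{Keywords and phrases.} Onion routing, mix networks, random walk, quenched mixing times, random permutations.
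\newline
MSC 2020 \emph{subject classifications.} Primary 60J10, 60K37; secondary 60B15, 94A60.
\end{abstract}

\section{Introduction}

This paper concerns the number of rounds that onion routing \cite{Chaum} needs in order to defeat traffic analysis. Let $P$ be an irreducible aperiodic transition matrix on a finite set $V$ of at least two \emph{nodes}, with stationary distribution $\pi$. Fix a nonempty set $H\subseteq V$ of \emph{honest} nodes. Each of $m\ge2$ encrypted messages follows its own independent $P$-chain. An honest node changes the appearance of the packets it receives and forwards them in a random order. An adversary observes all links, and at nodes outside $H$ it also sees which incoming packet becomes which outgoing one.

We use the standard idealisation of the encryption. By joining the $i$th incoming packet to the $i$th outgoing packet at each honest node, the adversary arranges what it has seen into $m$ \emph{tracks} $X^1,\dots,X^m$. These are independent $P$-chains, and we regard $X_t$ as a map from $[m]=\{1,\dots,m\}$ to $V$. A \emph{meeting} in a configuration $x\in V^m$ is a set of the form $\{j:x(j)=v\}$, with $v\in H$, that has at least two elements. Let $G(x)\le S_m$ be the product of the symmetric groups of the meetings in $x$. Given $X$, let $\xi_0,\xi_1,\dots$ be independent with $\xi_t$ uniform on $G(X_t)$, and set
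\[
\sigma_t=\xi_0\xi_1\cdots\xi_t,\qquad Y_t=X_t\circ\sigma_t^{-1}.
\]
After round $t$, track $j$ carries message $\sigma_t(j)$, and message $i$ is at the node $Y^i_t$. Since $Y_0=X_0$ and $Y_{t+1}=X_{t+1}\circ\sigma_t^{-1}$, the process $Y$ of true routes has the same law as $X$.

We write $\PP_x$ when $X_0=x$, and $\PP_\pi$ when $X_0$ has law $\pi^{\otimes m}$. With $U$ the uniform measure on $S_m$, define
\[
\Delta(t)=\max_{x\in V^m}\E_x\big\|\PP(\sigma_t=\cdot\mid X)-U\big\|_{\TV},
\qquad
\ta(\eps)=\min\{t\ge0:\Delta(t)\le\eps\}.
\]
We call $\ta(\eps)$ the \emph{anonymity time}. Suppose that after this many rounds the contents and destinations of all packets are made public. Then any two ways of assigning these to the senders produce views within total variation distance $2\eps$.

For the complete network, Ando, Lysyanskaya and Upfal obtained the following guarantee. Here $\Lambda$ is a security parameter and $m$ is at most polynomial in $\Lambda$.

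\begin{theorem}[{\cite[Theorem 11]{ALU}}]\label{thm:old}
Suppose that every hop is uniform among $n$ nodes, a constant fraction of which are honest. If the load $m/n$ and the number of rounds are both $\Omega(\log^2\Lambda)$, then the views for any two assignments of recipients to honest senders are at distance $\Lambda^{-\omega(1)}$.
\end{theorem}

\emph{Remarks.}
(i). The rigorous study of this adversary goes back to Rackoff and Simon \cite{RS}, who proved a polylogarithmic bound for a specially structured protocol; see also \cite{CKKL}. When a constant fraction of the links of the complete graph is unobserved, logarithmically many rounds suffice \cite{BFT,Betal}. The recent paper \cite{IDG} treats parallel mixnets, in which all messages are redistributed among the servers in each round. General lower bounds relating latency and bandwidth appear in \cite{DMMK}.\\
(ii). In 2003 Danezis \cite{Danezis} proposed routing along the edges of a sparse expander, and other sparse graphs were considered in \cite{Nagaraja,Liew}. In these works the route length is chosen so that the position of a message is close to stationary. Traffic analysis is either excluded from the model or handled separately by asking for large batches. To our knowledge, the number of rounds needed against an adversary who conditions on all the traffic has remained open, even for bounded degree expanders.

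Stationarity of positions is an \emph{annealed} property. Anonymity is a \emph{quenched} one, since $(\sigma_t)$ is a random walk on $S_m$ in the Markovian environment $X$, and we condition on that environment. The two can be far apart. If two messages make uniform hops among $n$ honest nodes, their positions are stationary after one round. Yet the adversary can follow both until they meet, which takes order $n$ rounds.

So there are two obstacles to anonymity: positions must mix, and messages must meet. Let $\tm(\cdot)$ be the total variation mixing time of $P$, and put
\[
u(t)=\PP_\pi(\text{track $1$ is in no meeting at times }0,\dots,t),
\qquad
\tau=\min\{t\ge0:u(t)\le3/4\}.
\]
Our main result says that these two obstacles determine the anonymity time.

\begin{theorem}\label{thm:main}
There are universal constants $c,C>0$ such that for every reversible $P$, every nonempty $H$, every $m\ge2$ and every $\eps\in(0,1/4]$,
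\[
c\Big(\tm(\eps/m)+\tau\log\frac m\eps\Big)\le\ta(\eps)\le C\Big(\tm(\eps/m)+(\tau+1)\log\frac m\eps\Big).
\]
\end{theorem}

Let $\lambda_*$ be the largest modulus of an eigenvalue of $P$ other than $1$, and let $\trel=1/(1-\lambda_*)$. By \cite[Section 12.2]{LP}, for $\delta\le1/8$,
\begin{equation}\label{eq:rel}
\tfrac23(\trel-1)\log\frac1\delta\le\tm(\delta)\le\Big\lceil\trel\log\frac{1}{\delta\min_v\pi(v)}\Big\rceil.
\end{equation}
Hence the two sides in Theorem~\ref{thm:main} agree up to a universal factor whenever $\tau\ge1$ or $\lambda_*\ge1/4$. Taking the trace shows that the latter holds for every lazy chain on at least three nodes. In the remaining case, of very fast chains under heavy load, we make no claim that the extra term $\log(m/\eps)$ is needed.

\begin{corollary}\label{cor:regular}
Let $P$ be simple random walk on a connected non-bipartite $D$-regular graph with $n$ vertices, loops allowed, and let $H$ be any set of $fn$ vertices. For $\eps\le1/4$,
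\begin{equation}\label{eq:regular}
\ta(\eps)\le\frac{C\,\trel}{f}\Big(1+\frac nm\Big)\log\frac m\eps,
\end{equation}
with $C$ universal. This is the correct order in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $D$ and $\trel$ are bounded and $n\ge2D$;
\item[\rm(ii)] $\lambda_*\ge1/4$, $m\ge n$ and $f$ is bounded away from $0$;
\item[\rm(iii)] every hop is uniform on $V$ and $f$ is bounded away from $1$.
\end{enumerate}
\end{corollary}

Case (i) settles the question for bounded degree expanders, at every load and for every placement of the honest nodes. Case (iii) shows that in the setting of Theorem~\ref{thm:old} constant load and any $\omega(\log\Lambda)$ rounds are enough.

The definitions still make sense when the transition matrix depends on time, as it does in layered networks. Our upper bound extends to that setting, and gives for instance the following.

\begin{theorem}\label{thm:butterfly}
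Consider the butterfly: $V=\{0,1\}^L$, $n=2^L$, and step $t$ resamples the coordinate congruent to $t$ modulo $L$. There are universal $c,C>0$ such that for $m\ge n$ and $\eps\le1/4$,
\[
c\log n\,\log\frac m\eps\le\max_{H:\,|H|\ge n/2}\ta(\eps)\le C\log n\,\log\frac m\eps.
\]
\end{theorem}

Thus against a well placed adversary the butterfly is slower than an expander by a factor $\log n$. By contrast, the Thorp shuffle, which is the butterfly with two packets at every switch and no switch observed, mixes in $O(\log n)$ steps according to \cite{OpenAI}.

We end the introduction with the two lower bounds, neither of which needs reversibility. Write $\bar d(t)=\max_{v,w}\|P^t(v,\cdot)-P^t(w,\cdot)\|_{\TV}$. This function is submultiplicative, and it lies between the distance to stationarity and twice that distance \cite[Section 4.4]{LP}.

\begin{proposition}\label{prop:mix}
If $\Delta(t)\le\eps\le1/4$, then $\bar d(t)^7\le\eps/m$. In particular $\tm(\eps/m)\le7\,\ta(\eps)$.
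\end{proposition}

\begin{proof}[\bf Proof]
Choose $v,w$ and $A\subseteq V$ with $P^t(v,A)-P^t(w,A)=\bar d(t)$. Let $k=\lfloor m/2\rfloor$. Start the first $k$ messages at $v$ and the others at $w$. Replacing $\sigma_t$ by an independent uniform permutation shows that the law of $Y_t$ is within $\eps$ of an exchangeable law. Comparing two marginals gives $\bar d(t)\le2\eps\le1/2$.

The variable
\[
S=\sum_{i=1}^k\big(\one_A(Y_t^i)-\one_A(Y_t^{k+i})\big)
\]
has mean $k\bar d(t)$ and variance at most $k/2$. It is symmetric under any exchangeable law, so $\PP(S\le0)\ge1/2-\eps\ge1/4$. Chebyshev's inequality now gives $\bar d(t)^2\le2/k\le6/m$. Therefore $\bar d(t)^7\le2\eps\cdot(6/m)\cdot2^{-4}\le\eps/m$.
\end{proof}

The second bound rests on a variance estimate and is proved in Section~\ref{sec:graph}.

\begin{proposition}\label{prop:meet}
If $\Delta(t)\le\eps\le1/4$, then $u(t)^9\le\eps/m$ and $u(t)\le1/2$.
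\end{proposition}

\section{General setup}\label{sec:setup}

We now let the step from time $t-1$ to time $t$ use a matrix $P_t$, and let the honest set at time $t$ be $H_t$. Both sequences are deterministic. The $P_t$ need not be reversible or irreducible, but they share a stationary distribution $\pi$ of full support. We write $G_t(x)$ for the group $G(x)$ defined using $H_t$. The quantities $\sigma_t$, $\Delta$, $\ta$ and $u$ are defined as before, and $\tm$ is defined using the products $P_1\cdots P_t$.

Let $\Pi$ be the orthogonal projection of $L^2(\pi)$ onto the constants. For a probability measure $\mu$ on $S_m$ put
\[
\chi^2(\mu)=m!\sum_{g\in S_m}\mu(g)^2-1,\qquad\text{so that}\qquad 4\|\mu-U\|_{\TV}^2\le\chi^2(\mu).
\]
Throughout, $\theta=2^{-10}$. We assume that $r\ge1$ and $s\ge0$ are integers such that for every $t\ge0$:
\begin{enumerate}
\item[(A)] the operator $P_{t+1}\cdots P_{t+r}-\Pi$ has norm at most $\theta$ on $L^2(\pi)$;
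\item[(B)] under $\PP_\pi$, track $1$ is in a meeting at some time in $[t,t+s]$ with probability at least $1/4$.
\end{enumerate}

\begin{theorem}\label{thm:general}
There are universal $c,C>0$ such that under {\rm(A)} and {\rm(B)}, for all integers $K\ge1$ and $t\ge K(r+s)$,
\begin{equation}\label{eq:chi}
\E_\pi\,\chi^2\big(\PP(\sigma_t=\cdot\mid X)\big)\le\exp\big(m^2e^{-cK}\big)-1.
\end{equation}
Moreover, for $\eps\le1/4$,
\begin{equation}\label{eq:general}
\ta(\eps)\le\tm\Big(\frac{\eps}{2m}\Big)+C(r+s)\log\frac m\eps.
\end{equation}
\end{theorem}

\begin{remark}
The time $r$ is usually far too short for the $m$ tracks to become stationary again. On an expander $r=O(1)$, and waiting for stationarity $K$ times would lead to a bound of order $\log^2n$. We average the effect of one stretch of the environment before taking the worst case over test functions. Peres, Sousi and Steif \cite{PSS} used this order of operations, with sets as the test objects, to bound quenched mixing times in Markovian environments. Their criterion takes an infimum over the current state of the environment, whereas here there can be states from which no meeting is possible for many rounds. We work instead in $L^2$ of the environment.
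\end{remark}

\section{Onion routing on a graph}\label{sec:graph}

Here we prove Proposition~\ref{prop:meet} and deduce the other results of the introduction from Theorem~\ref{thm:general}. The first lemma, which is also used in Section~\ref{sec:matchings}, says that one track cannot be the last contact of many others. Both it and Proposition~\ref{prop:meet} hold in the setup of Section~\ref{sec:setup}.

Fix a time interval $[a,b]$ and consider the meetings that occur in it, counting meetings at different times as different. For such a meeting $I$, let $e(I)$ be the number of its members for which $I$ is the last meeting in $[a,b]$. Define
\[
W_j=\sum_{I\ni j}\frac{e(I)}{|I|}.
\]

\begin{lemma}\label{lem:weights}
For any initial distribution and any $j$, we have $\E W_j^2\le2$.
\end{lemma}

\begin{proof}[\bf Proof]
Since $Y$ and $X$ have the same law, we may compute $W_j$ for the routes $Y$. We condition on $X$. Call a track \emph{final at time $t$} if it is in no meeting during $(t,b]$. A message changes track only at meetings. So a meeting at time $t$ is the last one of a message exactly when the message leaves it on a final track. In particular, the size of the meeting at a given node and time, and its value of $e$, are the same for $Y$ as for $X$.

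Let $\F_t$ be generated by $X$ and $\xi_0,\dots,\xi_t$. Put $w_t=e(I)/|I|$ if message $j$ is in the meeting $I$ at time $t$, and $w_t=0$ if it is in none. Then $w_t$ is $\F_{t-1}$-measurable. The message leaves a meeting on a uniformly chosen one of its tracks, so
\[
w_t=\PP(\text{the last meeting of message $j$ in $[a,b]$ is at time $t$}\mid\F_{t-1}).
\]
These events are disjoint, and hence $\E[\sum_{t'=t}^bw_{t'}\mid\F_{t-1}]\le1$ for every $t\in[a,b]$. Consequently
\[
\E W_j^2\le2\,\E\sum_{t=a}^bw_t\sum_{t'=t}^bw_{t'}\le2\,\E\sum_{t=a}^bw_t\le2.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:meet}]
Work under $\PP_\pi$, and let $N$ be the number of tracks with no meeting in $[0,t]$. If $N\ge1$, then $\sigma_t$ has a fixed point determined by $X$, so its conditional law is at distance at least $1-1/m\ge1/2$ from $U$. Thus
\[
u(t)\le\PP_\pi(N\ge1)\le2\eps\le1/2.
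\]

Let $N_j$ be the value of $N$ for the system with track $j$ deleted. Let $R_j$ be the number of $i\ne j$ that have at least one meeting and all of whose meetings equal $\{i,j\}$. Then
\[
N_j-N=R_j-\one(j\text{ has no meeting}).
\]
The last meeting of each $i$ counted by $R_j$ contributes at least $1/2$ to $W_j$, and these meetings are distinct. Hence $R_j\le2W_j$. Since $N_j$ does not depend on track $j$, the Efron--Stein inequality \cite[Theorem 3.1]{BLM} and Lemma~\ref{lem:weights} give
\[
\Var N\le\sum_j\E(N-N_j)^2\le\sum_j(4\,\E W_j^2+1)\le9m.
\]
Now $\E N=m\,u(t)$ and $\PP_\pi(N=0)\ge1/2$, so Chebyshev's inequality yields $u(t)^2\le18/m$. Therefore $u(t)^9\le2\eps\cdot(18/m)\cdot2^{-6}\le\eps/m$.
\end{proof}

For the next lemma we return to a fixed reversible $P$ and a fixed $H$. Let
\[
h=1-u(0)=\sum_{v\in H}\pi(v)\big(1-(1-\pi(v))^{m-1}\big).
\]
Note that (A) holds with $r=\lceil7\trel\rceil$, because $\lambda_*^r\le e^{-7}<\theta$, and that (B) holds with $s=\tau$.

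\begin{lemma}\label{lem:tau}
We have $1/(4h)\le\tau+1\le17\,\trel/h$. If $\tau\ge1$, then $u(t)\ge2^{-2-t/\tau}$ for all $t$.
\end{lemma}

\begin{proof}[\bf Proof]
A union bound gives $1/4\le(\tau+1)h$. Let $B$ be the operator on $L^2(\pi^{\otimes m})$ that multiplies by the indicator that index $1$ is in no meeting. Let $R=(P^r)^{\otimes m}$ with $r=\lceil7\trel\rceil$. Since $\|R-\Pi^{\otimes m}\|\le\theta$, we can write $R=(1-\theta)\Pi^{\otimes m}+\theta R'$ with $\|R'\|\le1$. Also $\|B\Pi^{\otimes m}B\|=1-h$, so $\|BRB\|\le1-h/2$. Looking only at times divisible by $r$, we get
\[
u(kr)\le\langle1,(BRB)^k1\rangle\le e^{-kh/2}.
\]
This is less than $3/4$ for $k=\lceil1/h\rceil$, and so $\tau\le16\,\trel/h$.

Now let $\tau\ge1$ and $t_1=2\tau-1$. Splitting $[0,t_1]$ into two halves and using $u(\tau-1)>3/4$ gives $u(t_1)>1/2$. The operator $BP^{\otimes m}B$ is self-adjoint. By the spectral theorem, $u(t)=\int z^t\,d\mu(z)$ for a positive measure $\mu$ on $[-1,1]$ of mass at most $1$. For even $k\ge2$, Jensen's inequality gives $u(kt_1)\ge u(t_1)^k\ge2^{-k}$. Take the least such $k$ with $kt_1\ge t$. Then $k\le2+t/\tau$, and the claim follows because $u$ is non-increasing.
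\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Apply \eqref{eq:general} with $r=\lceil7\trel\rceil$ and $s=\tau$. Since $\eps/m\le1/8$, submultiplicativity of $\bar d$ gives $\tm(\eps/2m)\le2\,\tm(\eps/m)$. By \eqref{eq:rel},
\[
\trel\log(m/\eps)\le\tfrac32\,\tm(\eps/m)+\log(m/\eps).
\]
The upper bound follows.

For the lower bound let $T=\ta(\eps)$. Proposition~\ref{prop:mix} gives $T\ge\tm(\eps/m)/7$, so we may assume $\tau\ge1$. By Proposition~\ref{prop:meet} we have $u(T)\le1/2$, and hence $T\ge\tau$. Lemma~\ref{lem:tau} then gives $u(T)\ge2^{-3T/\tau}$. Since $u(T)^9\le\eps/m$, we conclude that $T\ge\frac{\tau}{27}\log_2(m/\eps)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:regular}]
Here $h=f(1-(1-1/n)^{m-1})$, which is within a factor $2$ of $f/(1+n/m)$. Also $\log n\le\log m+n/m$. So \eqref{eq:regular} follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:tau} and \eqref{eq:rel}.

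In case (i), $\tr P^2\ge n/D$ gives $\lambda_*^2\ge1/(2D)$. By \eqref{eq:rel} and Theorem~\ref{thm:main}, $\ta(\eps)$ is then at least a constant times $(\tau+1)\log(m/\eps)$, and $\tau+1\ge1/(4h)$.

In case (ii), $\trel-1\ge\trel/4$, so \eqref{eq:rel} and Proposition~\ref{prop:mix} suffice.

In case (iii), $\trel=1$. If $\tau\ge1$, then $\tau\ge1/(8h)$ and Theorem~\ref{thm:main} applies. If $\tau=0$, then $h\ge1/4$ and the right side of \eqref{eq:regular} is $O(\log(m/\eps))$. Let $T=\ta(\eps)$, which is at least $1$ by Proposition~\ref{prop:mix}. We have $u(T)\ge(1-f)^{T+1}\ge(1-f)^{2T}$, and Proposition~\ref{prop:meet} gives $(1-f)^{18T}\le\eps/m$, as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:butterfly}]
Any $L$ consecutive transition matrices have product $\Pi$. So (A) holds with $r=L$, and $\tm(\delta)\le L$ for every $\delta$. At any given time, a stationary track is in a meeting with probability at least $\frac12(1-(1-1/n)^{n-1})\ge\frac14$. So (B) holds with $s=0$, and \eqref{eq:general} gives the upper bound.

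For the lower bound take $H=\{v:v_L=1\}$ and let $T=\ta(\eps)$. If all tracks start outside $H$, there is no meeting before time $L$, and hence $T\ge L$. A stationary track avoids $H$ during $[0,T]$ with probability $2^{-1-\lfloor T/L\rfloor}\ge2^{-2T/L}$. Proposition~\ref{prop:meet} gives $T\ge\frac L{18}\log_2(m/\eps)$.
\end{proof}

\section{Random matchings}\label{sec:matchings}

It remains to prove Theorem~\ref{thm:general}. We first disclose to the adversary all shuffles except a disjoint family in each of $K$ time windows. We then show that each window contracts every representation of $S_m$ about as much as a uniformly random matching of linear size does. All chains in this section are stationary, except in the last paragraph.

We begin with some standard facts; see \cite{DS,Sagan}. For a partition $\lambda$ of $m$, let $\rho_\lambda$ be the corresponding irreducible unitary representation and $d_\lambda$ its dimension. Let $\lambda_1$ and $\lambda_1'$ be the lengths of the first row and first column, and set $\nu(\lambda)=m-\lambda_1$. Writing $\hat\mu(\lambda)=\sum_g\mu(g)\rho_\lambda(g)$ and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, we have
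\begin{equation}\label{eq:plancherel}
\chi^2(\mu)=\sum_{\lambda\ne(m)}d_\lambda\|\hat\mu(\lambda)\|_{\HS}^2,
\qquad
\sum_{\lambda:\,\nu(\lambda)=j}d_\lambda^2\le\binom mj^2j!\le\frac{m^{2j}}{j!}.
\end{equation}
If $\mu$ is uniform on a subgroup, then $\hat\mu(\lambda)$ is the orthogonal projection onto the vectors fixed by that subgroup.

We also use Roichman's character bound \cite{Roichman}. There are universal $\beta>0$ and $q\in(0,1)$ such that for $m>4$, every $\lambda$, and every $g\in S_m$ that moves exactly $i$ points,
\begin{equation}\label{eq:roichman}
\frac{|\tr\rho_\lambda(g)|}{d_\lambda}\le\max\Big(\frac{\lambda_1}{m},\frac{\lambda_1'}{m},q\Big)^{\beta i}.
\end{equation}
By decreasing $\beta$ we may assume that $\beta\le1/2$.

The first lemma says that disclosing shuffles can only help the adversary.

\begin{lemma}\label{lem:disclose}
Let $Z$ have the law of $X$. For each $t$, let $G_t'$ be a subgroup of $G_t(Z_t)$ determined by $Z_0,\dots,Z_t$. Given $Z$, let the $\xi_t'$ be independent and uniform on $G_t'$, and set $\sigma_t'=\xi_0'\cdots\xi_t'$. Then
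\[
\E\,\chi^2\big(\PP(\sigma_t=\cdot\mid X)\big)\le\E\,\chi^2\big(\PP(\sigma_t'=\cdot\mid Z)\big).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Given $Z$, let $\zeta_t$ be uniform on $G_t(Z_t)$, independently over $t$ and independently of $\xi'$. Put $\alpha_{-1}=\mathrm{id}$ and
\[
\alpha_t=\zeta_t\alpha_{t-1},\qquad X_t=Z_t\circ\alpha_{t-1}=Z_t\circ\alpha_t,\qquad\xi_t=\alpha_{t-1}^{-1}\,\xi_t'\zeta_t\,\alpha_{t-1}.
\]
Condition on all variables with time index less than $t$. The groups $G'$ do not depend on the future of $Z$, so $Z_t$ arises from $Z_{t-1}$ by independent $P_t$-steps. Hence $X_t=Z_t\circ\alpha_{t-1}$ arises from $X_{t-1}=Z_{t-1}\circ\alpha_{t-1}$ in the same way. If we also condition on $Z_t$, then $\xi_t'\zeta_t$ is uniform on $G_t(Z_t)$, and so $\xi_t$ is uniform on $\alpha_{t-1}^{-1}G_t(Z_t)\alpha_{t-1}=G_t(X_t)$. Thus $(X,\xi)$ is a copy of the original process.

By induction $\sigma_t=\sigma_t'\alpha_t$. So the law of $\sigma_t$ given $(Z,\zeta)$ is a translate of the law of $\sigma'_t$ given $Z$. Since $X$ is a function of $(Z,\zeta)$, and $\chi^2$ is convex and translation invariant, Jensen's inequality finishes the proof.
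\end{proof}

Consider a \emph{window} $[a,b]$ with $b=a+s$. We define its \emph{blocks} greedily from $Z$. Initially every track is free. For $t=a,\dots,b$ in turn, at each node of $H_t$ that holds at least two free tracks, these free tracks form a block and stop being free. The blocks are disjoint, and the rule treats the labels symmetrically. A similar restriction to disjoint collisions appears in Morris's analysis of card shuffles \cite{Morris}.

The \emph{meeting graph} of the window joins $i$ and $j$ if $Z^i_t=Z^j_t\in H_t$ for some $t\in[a,b]$. For $S\subseteq[m]$, let $\kappa(S)$ be the least size of a vertex cover of the subgraph induced on $S$. It depends only on the tracks in $S$. Two tracks that meet cannot both remain free, so the union of the blocks is a vertex cover of the meeting graph.

\begin{lemma}\label{lem:cover}
Under {\rm(B)}, $\E\,\kappa([m])\ge m/128$.
\end{lemma}

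\begin{proof}[\bf Proof]
Let $\mathcal C$ be a smallest vertex cover. It misses at most one member of any meeting, so $|\mathcal C\cap I|\ge|I|/2$ for every meeting $I$. With the weights $W_j$ of the window,
\[
\sum_{j\in\mathcal C}W_j=\sum_I\frac{e(I)}{|I|}\,|\mathcal C\cap I|\ge\frac12\sum_Ie(I).
\]
The last sum counts the tracks that have a meeting, so its mean is at least $m/4$. By Cauchy--Schwarz and Lemma~\ref{lem:weights},
\[
\frac m8\le\E\sum_j\one(j\in\mathcal C)\,W_j\le\sqrt{\E|\mathcal C|}\,\sqrt{2m}.\qedhere
\]
\end{proof}

Set $\ell=\lceil m/1536\rceil$. By a \emph{matching} we mean a set $\M$ of $\ell$ disjoint pairs in $[m]$. For a given $\lambda$, let $Q_\M$ be the orthogonal projection onto the vectors fixed by the $\ell$ corresponding transpositions. The number $\psi_\lambda=\tr(Q_\M)/d_\lambda$ does not depend on $\M$.

\begin{lemma}\label{lem:character}
There is a universal $c_1>0$ such that $\psi_\lambda\le e^{-c_1\nu(\lambda)}$ for all $m\ge2$ and all $\lambda$.
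\end{lemma}

\begin{proof}[\bf Proof]
For $m\le4$ there are finitely many cases, and $\psi_\lambda<1$ when $\lambda\neq(m)$ because a transposition then acts nontrivially. So let $m>4$.

By Young's rule, $\tr Q_\M$ counts semistandard tableaux of shape $\lambda$ and content $(2^\ell,1^{m-2\ell})$. It therefore vanishes if $\lambda_1'>m-\ell$. Otherwise $\omega=\max(\lambda_1/m,\lambda_1'/m,q)$ satisfies $1-\omega\ge c_0\nu(\lambda)/m$, where $c_0=\min(1-q,1/1536)$. Averaging \eqref{eq:roichman} over the group generated by the $\ell$ transpositions gives
\[
\psi_\lambda\le\Big(\frac{1+\omega^{2\beta}}2\Big)^\ell\le\big(1-\beta(1-\omega)\big)^\ell\le\exp\big(-\beta c_0\,\nu(\lambda)/1536\big).\qedhere
\]
\end{proof}

The next lemma is the main step. For a function $A$ from $V^m$ to $d_\lambda\times d_\lambda$ matrices, write $\|A\|^2=\sum_x\pi^{\otimes m}(x)\|A(x)\|_{\HS}^2$. Operators on $L^2(\pi^{\otimes m})$ act on such functions entry by entry.

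\begin{lemma}\label{lem:window}
There is a universal $c_2>0$ with the following property. Assume {\rm(B)}, fix $\lambda\ne(m)$, and let $Q$ be the orthogonal projection onto the vectors fixed by the symmetric groups of all blocks of the window $[a,b]$. Let $\Gamma$ be a transition matrix on $V$ with stationary distribution $\pi$ and $\|\Gamma-\Pi\|\le\theta$. Then for every $A$,
\[
\E\big\|Q\cdot(\Gamma^{\otimes m}A)(Z_b)\big\|_{\HS}^2\le e^{-c_2\nu(\lambda)}\|A\|^2.
\]
\end{lemma}

\begin{proof}[\bf Proof]
\emph{Step 1: reduction to few coordinates.}
As in the decomposition of Rozenman and Vadhan \cite{RV}, put $\Gamma'=\Pi+\theta^{-1}(\Gamma-\Pi)$. This operator preserves the constants and their orthogonal complement, so $\|\Gamma'\|\le1$. Moreover
\[
\Gamma=\big(\theta\,\mathrm{Id}+(1-\theta)\Pi\big)\Gamma'.
\]
Let $A'=(\Gamma')^{\otimes m}A$, so that $\|A'\|\le\|A\|$. For $J\subseteq[m]$, let $A'_J$ be obtained from $A'$ by averaging the coordinates outside $J$ with respect to $\pi$. Now take $J$ random and independent of $Z$, containing each index independently with probability $\theta$. Expanding the tensor power shows that $\Gamma^{\otimes m}A$ is the mean of $A'_J$ over $J$. By convexity,
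\begin{equation}\label{eq:step1}
\E\big\|Q\cdot(\Gamma^{\otimes m}A)(Z_b)\big\|_{\HS}^2\le\E\big\|Q\,A'_J(Z_b)\big\|_{\HS}^2=\E\tr\big(A'_J(Z_b)^*\,Q\,A'_J(Z_b)\big).
\end{equation}

\emph{Step 2: a matching outside $J$.}
Let $\Phi=\kappa(J^c)-3|J|$. Since $\kappa(J^c)\ge\kappa([m])-|J|$, Lemma~\ref{lem:cover} gives
\[
\E\Phi\ge m/128-4\theta m=m/256.
\]
The variable $\Phi$ is a function of the $m$ independent pairs $(Z^j,\one(j\in J))$, and changing one pair changes it by at most $4$. By the bounded differences inequality \cite[Theorem 6.2]{BLM}, the event $\mathcal E=\{\Phi>m/512\}$ satisfies
\begin{equation}\label{eq:bad}
\PP(\mathcal E^c)\le\exp\Big(-\frac{2(m/512)^2}{16m}\Big)=\exp(-2^{-21}m).
\end{equation}

The blocks contain at least $\kappa(J^c)$ tracks in total, and a block of size $i\ge2$ contains $\lfloor i/2\rfloor\ge i/3$ disjoint pairs. After discarding the pairs that touch $J$, at least $\kappa(J^c)/3-|J|=\Phi/3$ remain. On $\mathcal E$ there is therefore a matching inside $J^c$ each of whose pairs lies in a block. Let $\M$ be chosen uniformly among such matchings. A vector fixed by the block groups is fixed by the transpositions of $\M$. So $Q\preceq Q_\M$ on $\mathcal E$, where $\preceq$ is the positive semidefinite order.

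\emph{Step 3: averaging.}
Condition on $J$ and on the tracks in $J$. The event $\mathcal E$ does not depend on these tracks. Relabelling the tracks in $J^c$ preserves their joint law and the event $\mathcal E$, and it relabels the blocks accordingly. Hence, given also $\mathcal E$, the matching $\M$ is uniform among all matchings inside $J^c$, whatever the tracks in $J$ are. It follows that
\[
\E\big[Q\bigm|J,(Z^j)_{j\in J}\big]\preceq F_J,\qquad\text{where}\quad F_J=\E\big[\one_{\mathcal E^c}\,\mathrm{Id}+\one_{\mathcal E}\,Q_\M\bigm|J\big].
\]
The matrix $A'_J(Z_b)$ is determined by $J$ and the tracks in $J$. So the right side of \eqref{eq:step1} is at most $\E\|F_J^{1/2}A'_J\|^2$, where the expectation is now over $J$ only. For fixed $J$ the matrix $F_J$ is a constant, and averaging over coordinates does not increase the norm. Therefore
\[
\E\|F_J^{1/2}A'_J\|^2\le\E\|F_J^{1/2}A'\|^2=\sum_x\pi^{\otimes m}(x)\tr\big(A'(x)^*\,\E[F_J]\,A'(x)\big).
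\]
For $g\in S_m$ we have $\rho_\lambda(g)F_J\rho_\lambda(g)^{-1}=F_{gJ}$, and $gJ$ has the law of $J$. By Schur's lemma, $\E[F_J]$ is a multiple of the identity. Taking traces, the multiple is
\[
1-\PP(\mathcal E)(1-\psi_\lambda).
\]

It remains to bound this number. Let $\nu=\nu(\lambda)\in[1,m]$ and $z=\exp(-\min(c_1,2^{-21}))$. By \eqref{eq:bad} and Lemma~\ref{lem:character}, it is at most
\[
1-(1-z^\nu)^2=z^\nu(2-z^\nu)\le\big(z(2-z)\big)^\nu,
\]
where we used $2-z^\nu\le1+\nu(1-z)\le(2-z)^\nu$. Since $z(2-z)<1$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:general}]
Let $a_k=(k-1)(r+s)$ and $b_k=a_k+s$. The windows $[a_k,b_k]$, for $1\le k\le K$, are disjoint and contained in $[0,t]$. We apply Lemma~\ref{lem:disclose}, taking the subgroup at each time to be the product of the symmetric groups of the blocks formed at that time. Outside the windows it is trivial.

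Fix $\lambda\neq(m)$, and let $Q_k$ be the projection of Lemma~\ref{lem:window} for the $k$th window. The blocks of a window are disjoint, so the Fourier transform at $\lambda$ of $\PP(\sigma_t'=\cdot\mid Z)$ is $Q_1\cdots Q_K$. Define $A_{K+1}\equiv\mathrm{Id}$ and
\[
A_k(x)=\E\big[(Q_k\cdots Q_K)(Q_k\cdots Q_K)^*\bigm|Z_{a_k}=x\big].
\]
Let $\Gamma_k=P_{b_k+1}\cdots P_{b_k+r}$. Since $a_{k+1}=b_k+r$, the Markov property gives
\[
A_k(Z_{a_k})=\E\big[Q_k\cdot(\Gamma_k^{\otimes m}A_{k+1})(Z_{b_k})\cdot Q_k\bigm|Z_{a_k}\big].
\]
Conditional expectation does not increase the norm, and neither does multiplication by $Q_k$ on the right. So (A) and Lemma~\ref{lem:window} give $\|A_k\|^2\le e^{-c_2\nu(\lambda)}\|A_{k+1}\|^2$. As $\|A_{K+1}\|^2=d_\lambda$,
\[
\E\|Q_1\cdots Q_K\|_{\HS}^2=\E\tr A_1(Z_0)\le\sqrt{d_\lambda}\,\|A_1\|\le d_\lambda\,e^{-c_2K\nu(\lambda)/2}.
\]
Combining this with Lemma~\ref{lem:disclose} and \eqref{eq:plancherel}, we obtain
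\[
\E_\pi\,\chi^2\big(\PP(\sigma_t=\cdot\mid X)\big)\le\sum_{j\ge1}\frac{m^{2j}}{j!}\,e^{-c_2Kj/2},
\]
which is \eqref{eq:chi} with $c=c_2/2$.

Finally, start from an arbitrary $x\in V^m$. Let
\[
t_0=\tm(\eps/2m),\qquad K=\lceil c^{-1}\log(2m^2/\eps^2)\rceil,\qquad t=t_0+K(r+s).
\]
Given $X$, the permutation $\sigma_t$ is $\xi_{t_0}\cdots\xi_t$ multiplied by an independent permutation, so it is at least as close to uniform as $\xi_{t_0}\cdots\xi_t$. Conditions (A) and (B) are preserved under a shift of time. So if $X_{t_0}$ had law $\pi^{\otimes m}$, then \eqref{eq:chi} would bound the expected value of $\chi^2$ for $\xi_{t_0}\cdots\xi_t$ by $\eps^2$, and its expected total variation distance by $\eps/2$. The true law of $X_{t_0}$ is within $\eps/2$ of $\pi^{\otimes m}$. Hence $\Delta(t)\le\eps$, which proves \eqref{eq:general}.
\end{proof}

\end{document}
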